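\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{os}[thm]{Remark}
\newtheorem{es}[thm]{Example}
\numberwithin{equation}{section}

\def\cd{\operatorname{cd}}
\def\pd{\operatorname{pd}}
\def\height{\operatorname{ht}}
\def\depth{\operatorname{depth}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Frac{\operatorname{Frac}}
\def\perf{\mathrm{perf}}
\def\aa{\mathfrak{a}}
\def\bb{\mathfrak{b}}
\def\cc{\mathfrak{c}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\def\pp{\mathfrak{p}}
\def\qq{\mathfrak{q}}
\def\kk{\Bbbk}
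\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\Aff{\mathbb{A}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}

\begin{document}

\title{Depth and cohomological dimension in regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\aa$ be an ideal of an $n$-dimensional regular local ring $R$. We prove that $\depth(R/\aa)\geq 3$ implies $\cd(R,\aa)\leq n-3$, with no further hypothesis on $R$. This was known in positive characteristic, for rings essentially of finite type over a field, and for unramified rings of mixed characteristic. The remaining cases were the subject of questions of Varbaro and of Ma. In mixed characteristic $(0,p)$ we also prove the full Peskine--Szpiro inequality $\cd(R,\aa)\leq n-\depth(R/\aa)$ for all ideals containing $p$, and we show that $\depth(R/\aa)\geq 4$ implies $\cd(R,\aa)\leq n-4$ for every unramified $R$.
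\end{abstract}

\maketitle

\section{Introduction}

The problem of bounding the cohomological dimension $\cd(R,\aa)$, the largest $i$ such that $H^i_\aa(R)\neq 0$, goes back to Grothendieck \cite{Gr}. If $R$ is a regular local ring of dimension $n$, a natural candidate for a bound is the projective dimension $\pd(R/\aa)=n-\depth(R/\aa)$. So, for each $t$, one asks whether the following implication holds:
\begin{equation}\tag{$*_t$}
\depth(R/\aa)\geq t\ \Longrightarrow\ \cd(R,\aa)\leq n-t.
\end{equation}
We first recall what is known about it.

Peskine and Szpiro \cite{PS} proved $(*_t)$ for all $t$ in positive characteristic. In any characteristic, $(*_1)$ follows from the Hartshorne--Lichtenbaum theorem \cite{Ha}, and $(*_2)$ from the second vanishing theorem. The latter is due to Ogus \cite{Og} in characteristic $0$, to Zhang \cite{Zh} for unramified rings, and to Scheffelin \cite{Sc} for ramified ones. Determinantal ideals violate $(*_4)$ in characteristic $0$, see Example \ref{exdet}. So $t=3$ is the last value for which $(*_t)$ can hold in general.

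Varbaro \cite[Theorem 3.5]{Va} proved $(*_3)$ for homogeneous ideals of a polynomial ring, and asked whether it holds in every regular local ring (see also \cite[Conjecture 2.15]{WZ}). Dao and Takagi \cite{DT} proved it when $R$ is essentially of finite type over a field. Recently Ma \cite{Ma} proved it when $R$ is unramified of mixed characteristic, and obtained $(*_4)$ if, in addition, $R$ is essentially of finite type over a discrete valuation ring. His paper ends by asking whether $(*_3)$ holds for ramified rings.

Our main result, Theorem \ref{mainthm}, is that $(*_3)$ holds in \emph{every} regular local ring. Two cases are new. The first is characteristic $0$ without finiteness assumptions (Proposition \ref{char0}), which we reduce to the theorem of Dao and Takagi by means of a criterion of Musta\c{t}\u{a} and Popa \cite{MP}. As a consequence, Ma's result on $(*_4)$ holds for all unramified rings (Corollary \ref{four}). The second, which takes most of the paper, is the ramified case. Along the way we prove $(*_t)$ for all $t$, in any regular local ring of mixed characteristic $(0,p)$, provided that $p\in\aa$ (Theorem \ref{pina}). For unramified rings this is \cite[Theorem 6.6]{Zh}. We do not settle $(*_4)$ for ramified rings and ideals not containing $p$, see Remark \ref{open}.

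Local cohomology modules of ramified rings lack the usual finiteness properties \cite{Ma2}, so we work in a presentation $R=S/(\xi)$, where $S$ is a power series ring over a discrete valuation ring. The problem becomes that of showing that $\xi$ acts surjectively on a local cohomology module $H$ of $S$. We produce elements of $H$ divisible by all powers of $\xi$ from infinitesimal thickenings of absolute integral closures, which are Cohen--Macaulay by the theorems of Hochster--Huneke \cite{HH} and Bhatt \cite{Bh}. Modulo such elements, $H$ is supported on curves. There, differential operators and the Hartshorne--Lichtenbaum theorem show that $H/\xi H$ is killed by a power of $p$. A Frobenius argument shows that it is also $p$-divisible, hence zero.

\section{Reduction modulo $p$}

All ideals under consideration are proper. Every Noetherian local ring $(R,\mm)$ has a flat local map to a complete local ring with maximal ideal generated by $\mm$ and algebraically closed residue field \cite[Chapitre IX, Appendice 2]{Bou}. We call it a \emph{gonflement} of $R$. It preserves regularity, dimension, depth and cohomological dimension. Adjoining power series variables to $R$ raises $n$ and $\depth(R/\aa)$ by the same amount, and leaves $\cd(R,\aa)$ unchanged. So, for a class of regular rings closed under this operation, $(*_t)$ is equivalent to the inequality
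\[\cd(R,\aa)\leq\max\{\pd(R/\aa),\ n-t\}.\]

We begin with a form of the argument of Peskine and Szpiro that needs no regularity. Compare \cite[Corollary 2.2]{Va} and \cite[Lemma 1]{Ma}.

\begin{lem}\label{frob}
Let $R$ be a Noetherian local ring, $\aa\subseteq R$ an ideal with $\pd(R/\aa)\leq c$, and $T$ a Noetherian $R$-algebra of characteristic $p>0$. Then $H^j_\aa(T)=0$ for $j>c$. Moreover, the natural map $\Ext^c_T(T/\aa T,T)\to H^c_\aa(T)$ factors through $\Ext^c_R(R/\aa,T)$.
\end{lem}
\begin{proof}
Let $G_e$ be the base change of the minimal free resolution of $R/\aa$ along $R\to T\xrightarrow{F^e}T$, where $F$ is the Frobenius map, and put $q=p^e$. This complex has length at most $c$, it is exact outside $V(\aa T)$, and the quotient map of $T$ factors as $T\to G_e\to T/\aa^{[q]}T$. The cohomology of $\Hom_T(G_e,T)$ is $\aa$-torsion, so dualizing and applying $R\Gamma_\aa$ gives a factorization
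\[\Ext^j_T(T/\aa^{[q]}T,T)\to H^j(\Hom_T(G_e,T))\to H^j_\aa(T)\]
of the natural map. The middle term vanishes for $j>c$, and $H^j_\aa(T)$ is the direct limit of the terms on the left. For the last assertion take $e=0$.
\end{proof}

Taking $T=R/pR$ we get:

\begin{cor}\label{divisible}
Let $R$ be a regular local ring of mixed characteristic $(0,p)$. Then $p$ acts surjectively on $H^j_\aa(R)$ for $j>\pd(R/\aa)$, and bijectively for $j>\pd(R/\aa)+1$.
\end{cor}

Let $V$ be a complete discrete valuation ring of mixed characteristic, with uniformizer $\pi$ and perfect residue field. Put $S=V[[x_1,\ldots,x_n]]$ and $\bar S=S/\pi S$. The ring of differential operators $D=\bigoplus_{i}S\,\partial^{[i]}$, where $\partial^{[i]}=\partial^i/i!$ for a multi-index $i$, acts on $H^j_\bb(S)$ and $H^j_\bb(\bar S)$ for every ideal $\bb\subseteq S$. The quotient $D/\pi D$ is the ring of differential operators of $\bar S$. We need two facts:
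\begin{enumerate}
\item[(D1)] $H^j_\bb(\bar S)$ has finite length over $D$ \cite[Corollary 5.8]{Ly}.
\item[(D2)] $H^j_\bb(\bar S)$ is generated over $D$ by the image of $\Ext^j_{\bar S}(\bar S/\bb\bar S,\bar S)$, by \cite[Proposition 1.11]{Ly} and \cite[Corollary 4.4]{ABL}.
\end{enumerate}
The next proposition is due to Ma \cite{Ma} when $\pi=p$, and relies on an idea of \cite{BBLSZ}. His proof works for any $V$, and we repeat it.

\begin{prop}\label{ma}
With the above notation, $H^j_\bb(S)$ is a $\QQ$-vector space for $j>\pd(S/\bb)$.
\end{prop}
\begin{proof}
Put $c=\pd(S/\bb)$. By Lemma \ref{frob}, $H^j_\bb(\bar S)=0$ for $j>c$. So it suffices to show that $H^c_\bb(S)\to H^c_\bb(\bar S)$ is onto. Its image is a $D$-submodule. It contains the image of $\Ext^c_S(S/\bb,\bar S)$, because this module is a quotient of $\Ext^c_S(S/\bb,S)$. We conclude by Lemma \ref{frob} and (D2).
\end{proof}

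The following well-known example limits what can be expected.

\begin{es}\label{exdet}
Let $\aa$ be generated by the $2$-minors of a $2\times 3$ matrix of variables $(x_{ij})$. In $R=\QQ[[x_{ij}]]$ we have $n=6$, $\depth(R/\aa)=4$ and $\cd(R,\aa)=3$, see \cite[Example 2.6]{Va}. In $R=\ZZ_p[[x_{ij}]]$ we have $n=7$, $\depth(R/\aa)=5$ and again $\cd(R,\aa)=3$, see \cite{Ma}. So $(*_4)$ fails in characteristic $0$, and $(*_5)$ fails in mixed characteristic.
\end{es}

\section{Characteristic $0$}

We use two results about algebraic varieties. The first \cite[Corollary 2.8]{DT} is that $(*_3)$ holds for regular local rings essentially of finite type over a field. For the second, let $X$ be a smooth irreducible $n$-dimensional variety over an algebraically closed field of characteristic $0$, and let $Z\subsetneq X$ be a closed subscheme. Let $f:Y\to X$ be a log resolution of $(X,Z)$ that is an isomorphism over $X\setminus Z$, and put $E=f^{-1}(Z)_{\mathrm{red}}$. By \cite[Theorem E]{MP}, for $c\geq 1$,
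\begin{equation}\label{mp}
\mathcal H^j_Z(\mathcal O_X)=0\ \text{ for all } j>c\iff R^bf_*\Omega^a_Y(\log E)=0\ \text{ for all } a+b\geq n+c.
\end{equation}
This is stated there over $\CC$, but both conditions are unaffected by extensions of the ground field.

\begin{prop}\label{char0}
Let $(R,\mm)$ be an $n$-dimensional regular local ring containing a field. Then $\cd(R,\aa)\leq\max\{\pd(R/\aa),n-3\}$ for every ideal $\aa$.
\end{prop}
\begin{proof}
By Lemma \ref{frob} and the remarks preceding it, we may assume that $R=\kk[[x_1,\ldots,x_n]]$ with $\kk$ algebraically closed of characteristic $0$, and that $\aa\neq 0$ and $\pd(R/\aa)\leq c:=n-3$. Let $G$ be the minimal free resolution of $R/\aa$. Choose a projective log resolution $f:Y\to\Spec R$ of $\aa$ that is an isomorphism outside $V(\aa)$ \cite{Hi,Te}, and let $E=\sum E_i$ be the reduced preimage of $V(\aa)$.

By Popescu's theorem \cite{Po}, $R$ is a filtered direct limit of smooth $\kk[x]$-algebras. So all these data descend to one such algebra $T$. We get a complex $G_T$ with $H_0(G_T)=T/\aa_T$, a projective map $f_T:Y_T\to\Spec T$ that is an isomorphism outside $V(\aa_T)$, and locally principal subschemes $E_{T,i}$ whose union $E_T$ is set-theoretically $f_T^{-1}V(\aa_T)$. Let $\tau\in\Spec T$ be the image of $\mm$. We shrink $\Spec T$ around $\tau$ without further mention, and assume that $T$ is a domain. Complete $x$ to a regular system of parameters $x,y_1,\ldots,y_m$ at $\tau$, and let $y_j(x)$ be the image of $y_j$ in $R$. Subtracting from $y_j$ a polynomial in $x$, we can arrange that $y_j(x)\in\mm^N$, with $N\geq 2$ as large as we like.

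Let $w$ be a closed point of $Y_T$ over $\tau$. It lies in the closure of $\Spec T\setminus V(\aa_T)$, so $Y_T$ has dimension at least $n+m$ at $w$. The quotient of $\widehat{\mathcal O}_{Y_T,w}$ by the $m$ elements $y_j-y_j(x)$ is $\widehat{\mathcal O}_{Y,w}$, which is regular of dimension $n$. Hence $Y_T$ is regular at $w$, and these elements, together with the equations of the $E_{T,i}$ through $w$, are part of a regular system of parameters. As $N\geq 2$, the same is true with $y_j$ in place of $y_j-y_j(x)$. Since $f_T$ is proper, we may therefore assume that $y:Y_T\to\Aff^m$ is smooth and that $E_T$ has relative simple normal crossings. Then $f_T$ is a log resolution of $\aa_T$. Also, its restriction $f_0:Y_0\to\Spec T_0$ to $y=0$ is a log resolution of $\aa_0=\aa_TT_0$, where $T_0=T/(y)$. Write $E_0=E_T\cap Y_0$.

The completion of $T_0$ at $\tau$ is $\kk[[x]]$, and the base change of $G_T$ to it is a complex congruent to $G$ modulo $\mm^N$. A complex sufficiently close $\mm$-adically to an acyclic one is acyclic \cite{Ei}. So, for large $N$, the ring $(T_0/\aa_0)_\tau$ has depth at least $3$. The theorem of Dao and Takagi and \eqref{mp} now give
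\[R^bf_{0*}\Omega^a_{Y_0}(\log E_0)=0\qquad\text{for } a+b\geq n+c.\]
We have $Rf_{0*}\Omega^a_{Y_0}(\log E_0)=Rf_{T*}\Omega^a_{Y_T/\Aff^m}(\log E_T)\otimes^L_TT_0$. By Nakayama's lemma, applied to the top cohomology, $R^bf_{T*}\Omega^a_{Y_T/\Aff^m}(\log E_T)$ vanishes near $\tau$ in the same range. Finally, $\Omega^a_{Y_T}(\log E_T)$ is filtered by direct sums of the sheaves $\Omega^{a-i}_{Y_T/\Aff^m}(\log E_T)$ with $0\leq i\leq m$. Hence $R^bf_{T*}\Omega^a_{Y_T}(\log E_T)=0$ for $a+b\geq n+m+c$. By \eqref{mp} again, $\cd(T_\tau,\aa_TT_\tau)\leq c$. Since $\aa=\aa_TR$, it follows that $\cd(R,\aa)\leq c$.
\end{proof}

\begin{cor}\label{four}
Let $R$ be an $n$-dimensional regular local ring of mixed characteristic which is either unramified or a power series ring over a complete discrete valuation ring with perfect residue field. Then $\cd(R,\aa)\leq\max\{\pd(R/\aa),n-4\}$ for every ideal $\aa$.
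\end{cor}
\begin{proof}
A gonflement reduces the first case to the second. Let $j>\max\{\pd(R/\aa),n-4\}$. By Proposition \ref{ma}, it suffices to check that $H^j_\aa(R)$ vanishes at the primes not containing $p$. These have height at most $n-1$, and projective dimension does not increase under localization. So Proposition \ref{char0} applies.
\end{proof}

\section{Ideals containing $p$}

Let $R$ be an $n$-dimensional complete regular local ring of mixed characteristic $(0,p)$, with algebraically closed residue field $\kk$. Put $W=W(\kk)\subseteq R$, and let $V\subseteq R$ be a discrete valuation ring finite over $W$, with uniformizer $\pi$. A regular system of parameters of $R$ gives a presentation
\[R=S/(\xi),\qquad S=V[[x_1,\ldots,x_n]],\qquad \xi\in\mm\setminus\mm^2,\]
where from now on $\mm$ is the maximal ideal of $S$. Let $\bb\subseteq S$ be the preimage of $\aa\subseteq R$. The sequence $0\to S\xrightarrow{\xi}S\to R\to 0$ shows that
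\begin{equation}\label{top}
\cd(S,\bb)\leq j\ \Longrightarrow\ \cd(R,\aa)\leq j\ \text{ and }\ H^j_\aa(R)=H^j_\bb(S)/\xi H^j_\bb(S).
\end{equation}
Writing $(-)^\vee$ for the Matlis dual, local duality gives
\begin{equation}\label{dual}
H^{n+1-t}_\bb(S)^\vee=\varprojlim_r H^t_\mm(S/\bb^r).
\end{equation}
So we have to show that $\xi$ is injective on modules of the form \eqref{dual}. We will compare the rings $S/\bb^r$ with certain rings $T_r$ for which the analogous statement is easy. They are truncations, without inverting $p$, of the period ring $\mathcal O\mathbb B^+_{\mathrm{dR}}$ of $p$-adic Hodge theory \cite{Sz}.

Let $A$ be a finite local $R$-algebra with a presentation $A=S[z]/\cc$, where $z$ is a finite set of variables. Note that $\xi\in\cc$. Let $C$ be an $A$-algebra of one of two types:
\begin{enumerate}
\item[(I)] $A$ is a domain, and $C$ is the $p$-adic completion of its absolute integral closure $A^+$.
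\item[(II)] $V=W$, $pA=0$, and $C$ is the perfection $A_\perf$.
\end{enumerate}
In both cases $C$ is a local perfectoid ring, and there is an element $\pi^\flat$ of the tilt $C^\flat$ given by compatible $p$-power roots of $\pi$ (it is $0$ if $pC=0$). Put $B=W(C^\flat)\otimes_WV$. The kernel of Fontaine's surjection $\theta:B\to C$ is generated by the nonzerodivisor $\eta=\pi-[\pi^\flat]$. Indeed, let $e$ be the Eisenstein polynomial of $\pi$ over $W$. Then $B/\eta B=W(C^\flat)/(e([\pi^\flat]))$, and $e([\pi^\flat])$ is a multiple of $\eta$ in $B$. This element is distinguished, so it is a nonzerodivisor generating the kernel of $W(C^\flat)\to C$ \cite[Lemma 3.10, Remark 3.11]{BMS}.

Let $w_1,\ldots,w_m$ be the list of all the variables $x$ and $z$. Let $K$ be the kernel of the map $B[w]\to C$ which extends $\theta$ and sends each $w_i$ to its image under $S[z]\to C$. Set
\[T_r=B[w]/K^r.\]
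Choose $\tilde w_i\in B$ with the same image in $C$ as $w_i$, and put $y_i=w_i-\tilde w_i$. Then $K$ is generated by the regular sequence $\eta,y_1,\ldots,y_m$, so its associated graded ring is the polynomial ring $C[\eta,y]$. In particular $T_r$ is $p$-adically complete. The map $V[x]\to S$ is formally \'etale modulo every power of $p$, since $x$ is a $p$-basis of $\kk[[x]]$. Hence $V[w]\to T_r$ extends uniquely to a lift $S[z]\to T_r$ of $S[z]\to C$. This gives compatible maps
\[S[z]/\cc^r\to T_r.\]
By uniqueness, they are functorial with respect to adding variables $z$ and to compatible maps between the rings $C$.

Let $\sigma:S[z]\to B/\eta^2B$ be the map to $T_2$ followed by $y\mapsto 0$. For $g\in\cc$ write $\sigma(g)=\delta(g)\eta$ with $\delta(g)\in C$. Again by uniqueness, the class of $g$ in $K/K^2$ is
\[s(g)=\delta(g)\,\eta+\sum_i\frac{\partial g}{\partial w_i}\,y_i.\]

\begin{lem}\label{symbol}
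Let $\nn$ be a prime of $C$ with residue field $\kappa$, and let $\qq$ be its contraction to $S[z]$. If $g_1,\ldots,g_h\in\cc$ are part of a regular system of parameters of $S[z]_\qq$, then $s(g_1),\ldots,s(g_h)$ are linearly independent in $(K/K^2)\otimes_C\kappa$.
\end{lem}
\begin{proof}
Consider the gradient map $(\qq/\qq^2)_\qq\to\kappa(\qq)^m$. By the Jacobian criterion, it is injective if $\pi\notin\qq$, and its kernel is spanned by $\pi$ if $\pi\in\qq$ (here we use that $\kk$ is perfect). If the gradients of the $g_j$ are independent, we are done. Otherwise $\pi\in\qq$. After a linear change we may then assume that $g_1\equiv u\pi$ modulo $\qq^2$ with $u\notin\qq$, and that the gradients of $g_2,\ldots,g_h$ are independent. The gradient of $g_1$ vanishes in $\kappa^m$, so it remains to see that $\delta(g_1)\notin\nn$.

The field $\kappa$ is perfect, because Frobenius is surjective on $C/pC$. The map $C^\flat\to\kappa$ induces a map from $B$ to the discrete valuation ring $V_\kappa=W(\kappa)\otimes_WV$, which sends $\eta$ to the uniformizer $\pi$. The composite $S[z]\xrightarrow{\sigma}B/\eta^2B\to V_\kappa/(\pi^2)$ kills $\qq^2$ and sends $u$ to a unit. So it does not kill $g_1$, which means that $\delta(g_1)\notin\nn$.
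\end{proof}

\begin{lem}\label{test}
The sequences $0\to T_{r-1}\xrightarrow{\xi}T_r\to T_r/\xi T_r\to 0$ are exact. If $H^i_\mm(C)=0$ for all $i<t$, then $H^i_\mm(T_r)=H^i_\mm(T_r/\xi T_r)=0$ for all $i<t$, and $\xi$ is injective on $\varprojlim H^t_\mm(T_r)$.
\end{lem}
\begin{proof}
Since $S[z]/(\xi)=R[z]$ is regular, Lemma \ref{symbol} applies to $\xi$ and the maximal ideal of $C$. So $s(\xi)$ is part of a basis of $K/K^2$, and multiplication by it on $C[\eta,y]$ is injective with free cokernel. This gives the exactness, and shows that $T_r/\xi T_r$, like $T_r$, has a finite filtration by finite free $C$-modules. The vanishing follows. Hence $\xi:H^t_\mm(T_{r-1})\to H^t_\mm(T_r)$ is injective for all $r$, which implies the last assertion.
\end{proof}

\begin{thm}\label{pina}
Let $R$ be an $n$-dimensional regular local ring of mixed characteristic $(0,p)$, and let $\aa$ be an ideal containing $p$. If the local cohomology of $(R/\aa)_\perf$ at the maximal ideal vanishes in degrees less than $t$, then $\cd(R,\aa)\leq n-t$. In particular, $\cd(R,\aa)\leq\pd(R/\aa)$.
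\end{thm}
\begin{proof}
The hypothesis says that every element of the local cohomology of $R/\aa$ in degrees less than $t$ is killed by a power of Frobenius. So it holds for $t=\depth(R/\aa)$, and it is preserved by a gonflement. We can thus use the above notation, with $V=W$, $A=S/\bb$, $C=A_\perf$ and no variables $z$. Let $F^{e*}$ denote base change along the $e$th power of the Frobenius of $\bar S=S/pS$. It is an exact functor commuting with $H^i_\mm$, and $F^{e*}A=\bar S/\bb^{[q]}\bar S$ for $q=p^e$.

We claim that for each $i$ the map
\begin{equation}\label{hsl}
\varprojlim_e H^i_\mm(F^{e*}A)\to\prod_eH^i_\mm(F^{e*}C)
\end{equation}
is injective. Let $N$ be the kernel of $H^i_\mm(A)\to H^i_\mm(C)$. By the Hartshorne--Speiser--Lyubeznik theorem (\cite[Proposition 1.11]{HS}, \cite[Proposition 4.4]{Ly}), $N$ is killed by a single power $F^{e_0}$ of Frobenius. Equivalently, the transition map $F^{e_0*}H^i_\mm(A)\to H^i_\mm(A)$ kills $F^{e_0*}N$. An element of the kernel of \eqref{hsl} has its component of index $e+e_0$ in $F^{(e+e_0)*}N$, so its component of index $e$ is zero. This proves the claim.

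Taking $i<t$ and using local duality over $\bar S$, we get $H^j_\bb(\bar S)=0$ for $j>n-t$. The modules $H^j_\bb(S)$ are $p$-power torsion, so it follows that $\cd(S,\bb)\leq n+1-t$ and that $H=H^{n+1-t}_\bb(S)$ is $p$-divisible. Hence $M=H^\vee$ is $p$-adically separated and has no $p$-torsion. Dualizing $H^{n-t}_\bb(\bar S)\to H\xrightarrow{p}H$, we see that $pM$ is the kernel of the natural map $M\to\varprojlim H^t_\mm(F^{e*}A)$.

By \eqref{top}, it remains to show that $\xi$ is injective on $M$. Otherwise there is $\alpha\in M\setminus pM$ with $\xi\alpha=0$. By \eqref{dual} and Lemma \ref{test}, $\alpha$ maps to zero in every $H^t_\mm(T_r)$. Now $T_r/pT_r=C[y]/(y)^r$, and for $r\geq nq$ this ring surjects onto
\[C[y]/(y_1^q,\ldots,y_n^q)=\bar S\otimes_{\bar S^q}C\cong F^{e*}C,\]
where the last isomorphism extracts $q$th roots in $C$. By the uniqueness of lifts, the resulting map $S\to F^{e*}C$ is the natural one, through $F^{e*}A$. So the image of $\alpha$ lies in the kernel of \eqref{hsl}. Thus $\alpha\in pM$, a contradiction.
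\end{proof}

\section{Mixed characteristic}

We keep the notation of the previous section, with $n\geq 3$, but now we take $V$ to be the integral closure of $W$ in $R$. This is a discrete valuation ring finite over $W$. Indeed, a subextension of $\Frac R/\Frac W$ of finite degree $e$ is totally ramified and has its ring of integers inside $R$, so $p\in\mm^eR$, which bounds $e$. With this choice, $\Frac V$ is algebraically closed in $\Frac R$.

We will use the following facts on a $d$-dimensional complete local domain $A$ with residue characteristic $p$:
\begin{equation}\label{plus}
H^i_\mm(A^+)=0\ \text{ for } i<d,\qquad\text{and}\qquad H^d_\mm(A)\to H^d_\mm(A^+)\ \text{ is nonzero}.
\end{equation}
The first is due to Hochster and Huneke \cite{HH} in characteristic $p$, and to Bhatt \cite[Theorem 5.1]{Bh} in mixed characteristic. The second follows from the direct summand theorem \cite{An}, applied to a Noether normalization of $A$. Since $p\in\mm$, the $p$-adic completion of $A^+$ has the same local cohomology as $A^+$.

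The first step in the next proof is an adjunction argument, of the kind used for test ideals in \cite{MSTWW}.

\begin{lem}\label{split}
Let $A=S[z]/\cc$ and $C$ be of type \textup{(I)}, and put $d=\dim A$. Let $P$ be a prime of $S$ such that $A_\qq$ is a field or a discrete valuation ring for every prime $\qq$ of $A$ over $P$. Then, for each $r$, the kernel of $H^d_\mm(S[z]/\cc^r)\to H^d_\mm(T_r)$ is killed by an element of $S\setminus P$.
\end{lem}
\begin{proof}
The ring $S[z]/\cc^r$ is finite over $S$. So, by lying over, it suffices to fix a prime $\qq$ of $A$ over $P$ and to kill the kernel by an element of $S[z]$ whose image is not in $\qq$.

We first construct an $A$-linear map $\rho:C\to A$ with $\rho(1)\notin\qq$. Let $\omega$ be the canonical module of $A$, so that $\Hom_A(Y,\omega)=H^d_\mm(Y)^\vee$ for every $A$-module $Y$. There is a map $\omega\to A$ that is an isomorphism at $\qq$, and $A$ is $p$-adically complete. So it is enough to find a map $A^+\to\omega$ sending $1$ to a generator of $\omega_\qq$. If $\qq=0$, this exists by \eqref{plus}. If $\height\qq=1$, choose a prime $\qq^+$ of $A^+$ over $\qq$, so that $A^+/\qq^+=(A/\qq)^+$. By \eqref{plus} the composite
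\[H^{d-1}_\mm(A/\qq)\to H^{d-1}_\mm(A^+/\qq^+)\hookrightarrow H^d_\mm(\qq^+)\]
is nonzero, and it factors through $H^d_\mm(\qq)$. Dually, the composite
\[\Hom_A(\qq^+,\omega)\to\Hom_A(\qq,\omega)\to\omega_{A/\qq}\]
is nonzero. The last module is torsion-free over $A/\qq$, and the middle one is free of rank one at $\qq$. Hence some $\phi:\qq^+\to\omega$ restricts to a generator of $\Hom_A(\qq,\omega)_\qq$. If $v\in\qq$ is a uniformizer of $A_\qq$, then $a\mapsto\phi(va)$ is the required map.

Next put $G_j=\cc^j/\cc^{j+1}$ and $L_j=K^j/K^{j+1}$. As $A_\qq$ is regular, $(G_1)_\qq$ is free and $(G_j)_\qq$ is its $j$th symmetric power. By Lemma \ref{symbol}, the map of finite free $C_\qq$-modules $G_1\otimes_AC_\qq\to(L_1)_\qq$ is injective over every residue field. So it is split injective, and hence so is $G_j\otimes_AC_\qq\to(L_j)_\qq$. Clearing denominators in a retraction and composing with $1\otimes\rho$, we obtain an $A$-linear map $L_j\to G_j$ such that $G_j\to L_j\to G_j$ is multiplication by an element of $A\setminus\qq$. This element kills the kernel of $H^d_\mm(G_j)\to H^d_\mm(L_j)$.

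Finally, compare the exact sequences
\[0\to G_{r-1}\to S[z]/\cc^r\to S[z]/\cc^{r-1}\to 0,\qquad 0\to L_{r-1}\to T_r\to T_{r-1}\to 0.\]
By \eqref{plus} and Lemma \ref{test}, the map $H^d_\mm(L_{r-1})\to H^d_\mm(T_r)$ is injective. The lemma follows by induction on $r$.
\end{proof}

The next proposition is the heart of the proof. Its second step, where formal functions are extended after passing to a normalization, is close to an argument in \cite[Section 5]{Sc}.

\begin{prop}\label{surfaces}
Let $\bb\subseteq S$ be any ideal containing $\xi$. Put $H=H^{n-2}_\bb(S)$ and $H'=\bigcap_a\xi^aH$. Then $\dim\Supp(H/H')\leq 1$.
\end{prop}
\begin{proof}
Fix a prime $P\supseteq\bb$ with $\dim S/P=2$. We have to show that $H'_P=H_P$. By a \emph{pair} we mean the following data:
\begin{itemize}
\item two primes $\pp_1,\pp_2$, possibly equal, with $\bb\subseteq\pp_i\subseteq P$ and $\dim S/\pp_i=3$;
\item the normalizations $A_i$ of $S/\pp_i$, with presentations $A_i=S[z_i]/\cc_i$;
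\item a finite extension domain $A_0$ of $S/P$, and $S$-algebra maps $A_i\to A_0$ whose images generate $A_0$.
\end{itemize}
Thus $A_0=S[z_1,z_2]/\cc_0$ for some ideal $\cc_0$. To a pair we attach the complexes
\[\F_r=\big[\,S[z_1]/\cc_1^r\oplus S[z_2]/\cc_2^r\longrightarrow S[z_1,z_2]/\cc_0^r\,\big],\]
placed in degrees $0$ and $1$, with differential $(g_1,g_2)\mapsto g_1-g_2$. Their terms are finite $S$-modules. The diagonal map $S/\bb^r\to\F_r$ induces
\[\lambda_r:\Ext^{n-2}_S(\F_r,S)\to\Ext^{n-2}_S(S/\bb^r,S)\to H.\]

\smallskip
\emph{Step 1: for every pair and every $r$, the image of $\lambda_r$ in $H_P$ lies in $H'_P$.}

Extend the maps $A_i\to A_0$ to maps $A_i^+\to A_0^+$. Let $T_{i,r}$, for $i=0,1,2$, be the rings of type (I) attached to the three presentations. By functoriality we get maps of complexes
\[\F_r\to\T_r=\big[\,T_{1,r}\oplus T_{2,r}\longrightarrow T_{0,r}\,\big].\]
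We apply Lemma \ref{test} with $t=3$ for $i=1,2$, and with $t=2$ for $i=0$. It shows that the sequence $0\to\T_{r-1}\xrightarrow{\xi}\T_r\to\T_r/\xi\T_r\to 0$ is exact and that $H^2_\mm(\T_r/\xi\T_r)=0$. Hence $\xi$ is injective on $\varprojlim H^3_\mm(\T_r)$.

Let $M'$ be the $\xi$-power torsion submodule of $H^\vee=\varprojlim H^3_\mm(S/\bb^r)$. We have just seen that $M'$ maps to zero in each $H^3_\mm(\T_r)$. Consider the diagram with exact rows
\[
\begin{array}{ccccccc}
&&H^2_\mm(S[z_1,z_2]/\cc_0^r)&\to&H^3_\mm(\F_r)&\to&\bigoplus_{i=1,2}H^3_\mm(S[z_i]/\cc_i^r)\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&H^2_\mm(T_{0,r})&\to&H^3_\mm(\T_r)&\to&\bigoplus_{i=1,2}H^3_\mm(T_{i,r}).
\end{array}
\]
The primes over $P$ have height one in the normal domains $A_1$ and $A_2$, and height zero in $A_0$. By Lemma \ref{split}, the kernels of the outer vertical maps are killed by elements of $S\setminus P$. So the kernel of the middle one is killed by some $u\notin P$. In particular, $u$ kills the image of $M'$ in $H^3_\mm(\F_r)$. By local duality, $u\cdot\operatorname{Im}\lambda_r$ lies in the annihilator of $M'$ in $H$, which is $H'$.

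\smallskip
\emph{Step 2: the images of the $\lambda_r$, for all pairs and all $r$, generate $H_P$.}

Let $(\Sigma,\nn,\Omega)$ be a gonflement of $S_P$. It is regular of dimension $n-1$. By faithful flatness and local duality over $\Sigma$, we must prove that an element $\alpha\in\varprojlim H^1_\nn(\Sigma/\bb^r\Sigma)$ is zero if it maps to zero in all the modules $H^1_\nn(\F_r\otimes_S\Sigma)$.

Let $U$ be the punctured spectrum of $\Sigma/\bb\Sigma$. If $U$ is empty there is nothing to prove. The images of the rings $\Sigma/\bb^r\Sigma$ in $\Gamma(U,\Sigma/\bb^r\Sigma)$ form a surjective system, so $\alpha$ lifts to a formal function
\[\gamma\in\varprojlim\Gamma(U,\Sigma/\bb^r\Sigma).\]
It suffices to show that $\gamma$ comes from $\Sigma$. For $u\in U$, let $\gamma_u$ be the image of $\gamma$ in the completion $\widehat\Sigma_u$. Call $u$ a \emph{branch} if it is a minimal prime of $\pp\Sigma$, for some prime $\pp$ with $\bb\subseteq\pp\subseteq P$ and $\dim S/\pp=3$.

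We claim that for any two branches $u_1,u_2$ there is $g\in\Sigma$ with $\gamma_{u_1}=g$ and $\gamma_{u_2}=g$. Let $\pp_i$ be the contraction of $u_i$ to $S$, and let $A_i=S[z_i]/\cc_i$ be the normalization of $S/\pp_i$. Choose a prime $\tilde u_i$ of $A_i\otimes_S\Sigma$ over $u_i$, and a maximal ideal containing it. This maximal ideal corresponds to an $S$-algebra map $A_i\to\Omega$. Let $a_i$ be a tuple of elements of $\Sigma$ lifting the image of $z_i$. Let $A_0\subseteq\Omega$ be the subring generated by the images of $A_1$ and $A_2$. These data form a pair.

The degree one term of $\F_r\otimes\Sigma$ has finite length. So there is an exact sequence
\[H^0(\F_r\otimes\Sigma)\to\bigoplus_{i=1,2}\Gamma\big(U,\Sigma[z_i]/\cc_i^r\Sigma[z_i]\big)\to H^1_\nn(\F_r\otimes\Sigma),\]
in which the first map has kernel of finite length. By assumption, the image of $\gamma$ in the middle term comes from the left for every $r$. By the Mittag-Leffler condition, it comes from $\varprojlim H^0(\F_r\otimes\Sigma)$. Now the $\cc_i$-adic completion of $\Sigma[z_i]$ is the product of its completions at the finitely many maximal ideals containing $\cc_i$, and similarly for $\cc_0$. Taking components at the chosen maximal ideals, we obtain elements
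\[g_i\in\Sigma[[z_i-a_i]],\qquad\text{with}\quad g_1=g_2\ \text{ in }\ \Sigma[[z_1-a_1,z_2-a_2]].\]
Moreover $g_i=\gamma_{u_i}$ in the completion of $\Sigma[z_i]$ at $\tilde u_i$. The sets of variables $z_1$ and $z_2$ are disjoint, so $g_1=g_2$ is an element $g$ of $\Sigma$. The completion of $\Sigma[z_i]$ at $\tilde u_i$ is faithfully flat over $\widehat\Sigma_{u_i}$, so $\gamma_{u_i}=g$. This proves the claim. As $\Sigma\to\widehat\Sigma_u$ is injective, one and the same $g$ works for all branches.

Every irreducible component of $U$ contains a branch. Indeed, let $\mathfrak r\in U$ be a minimal prime of $\bb\Sigma$, and let $\pp_0$ be its contraction to $S$. These primes have the same height, so $\dim\Sigma/\mathfrak r=\dim(S/\pp_0)_P=:d\geq 1$. Let $h_1,\ldots,h_{d-1}\in P$ be part of a system of parameters of $(S/\pp_0)_P$. Some prime $u\neq\nn$ contains $\mathfrak r$ and the $h_j$. Since $\Sigma/(\pp_0,h)\Sigma$ has dimension one, $u$ is a branch.

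Finally, the set of $u\in U$ with $\gamma_u=g$ is open and closed. This is because the $\bb$-adic completion of a regular ring is regular, hence a finite product of domains, and a Noetherian domain embeds in its completion at any prime. So this set is all of $U$, and $\gamma=g$.
\end{proof}

It remains to deal with modules supported on curves. Here the choice of $V$ is used. Recall the Hartshorne--Lichtenbaum theorem \cite[Theorem 3.1]{Ha}: if $\Lambda$ is an $n$-dimensional complete local domain and $\dim\Lambda/J>0$, then $H^n_J$ vanishes on all $\Lambda$-modules.

\begin{lem}\label{curves}
Let $Y$ be a $D$-module whose support lies in $V(\xi)$ and has dimension at most one. Suppose that $Y_P=\pi Y_P$ for every prime $P\neq\mm$ of $S$. Then $Y=\xi Y$.
\end{lem}
\begin{proof}
Consider $\Lambda=R[[X_1,\ldots,X_n]]$ as an $S$-algebra via $x_i\mapsto X_i$, and let $\Delta\subseteq\Lambda$ be the ideal generated by the $X_i-x_i$. By the Leibniz rule, the assignment $\partial^{[i]}\mapsto\prod_j(X_j-x_j)^{-i_j-1}$ identifies $D/\xi D$ with $H^n_\Delta(\Lambda)$ as right $S$-modules. Hence $Y/\xi Y$ is a quotient of
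\[\Phi(Y)=(D/\xi D)\otimes_SY=H^n_\Delta(\Lambda\otimes_SY).\]
We show that $\Phi(Y)=0$ for every $S$-module $Y$ satisfying the hypotheses on supports and localizations. The $D$-module structure plays no further role.

The functor $\Phi$ is right exact and commutes with direct limits. Moreover $\Phi(\kk)=H^n_\mm(R/\pi R)=0$, since $\dim R/\pi R=n-1$. For an ideal $J$, the hypotheses pass to $\Gamma_J(Y)$ and to $Y/\Gamma_J(Y)$. So we may assume that $\Supp Y\subseteq V(P)$ for a single prime $P\ni\xi$ with $\dim S/P=1$. Note that $\Lambda/(P\Lambda+\Delta)=S/P$ has dimension one.

Suppose that $\pi\notin P$. Then $S/P$ is finite over $V$, and $\Lambda/P\Lambda=R\otimes_VS/P$. This is a domain, because $\Frac V$ has characteristic $0$ and is algebraically closed in $\Frac R$. It is complete local of dimension $n$. The Hartshorne--Lichtenbaum theorem gives $\Phi(S/P)=0$, and hence $\Phi(Y)=0$.

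Suppose that $\pi\in P$. Since $R$ is factorial, some prime factor $g\in R$ of $\pi$ lies in $P/(\xi)$. Put $N=\Lambda\otimes_SY$. Then $g$ vanishes on $V(\Delta)\cap\Supp N$, so $R\Gamma_\Delta N=R\Gamma_\Delta R\Gamma_gN$. It therefore suffices to prove that
\[H^n_\Delta(H^0_g(N))=0\qquad\text{and}\qquad H^{n-1}_\Delta(H^1_g(N))=0.\]
The module $H^0_g(N)$ is supported on the spectrum of $\Lambda/(g,P)\Lambda=(R/gR)\,\widehat\otimes_\kk\,S/P$. This ring is an $n$-dimensional domain, being a subring of $(R/gR)[[\tau]]$ over which the latter is finite, where $\kk[[\tau]]$ is the normalization of $S/P$. So the first vanishing follows from the Hartshorne--Lichtenbaum theorem.

For the second, $H^1_g(N)$ is the direct limit of the modules $N/g^jN$, which are quotients of $\Lambda\otimes_SY/\pi^jY$. By hypothesis $Y/\pi^jY$ is $\mm$-torsion. So $H^1_g(N)$ is torsion for the ideal $(X_1,\ldots,X_n)$, and its local cohomology at $\Delta$ is its local cohomology at the maximal ideal of $R$. The functor $H^{n-1}_{\mm R}$ is right exact on $R$-modules supported on $V(g)$. Thus
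\[H^{n-1}_\Delta(H^1_g(N))=N\otimes_RH^{n-1}_{\mm R}(H^1_g(R))=N\otimes_RH^n_{\mm R}(R).\]
This is zero, because $N$ is $\pi$-power torsion and $H^n_{\mm R}(R)$ is $\pi$-divisible.
\end{proof}

\begin{cor}\label{bounded}
Let $\bb\subseteq S$ be any ideal containing $\xi$, and put $H=H^{n-2}_\bb(S)$. Then $H/\xi H$ is killed by a power of $p$.
\end{cor}
\begin{proof}
Since $\partial^{[i]}(\xi^{a+|i|}H)\subseteq\xi^aH$, the intersection $H'=\bigcap_a\xi^aH$ is a $D$-submodule. Put $\bar H=H/H'$. Then $\bar H/\xi\bar H=H/\xi H$, and $\dim\Supp\bar H\leq 1$ by Proposition \ref{surfaces}.

Let $G$ be the $\pi$-power torsion submodule of $\bar H$. Then $G/\pi G$ embeds in $\bar H/\pi\bar H$, which is a quotient of $H/\pi H\subseteq H^{n-2}_\bb(\bar S)$. So $G/\pi G$ has finite length over $D$ by (D1). It is the increasing union of the images of the $D$-modules $(0:_G\pi^a)$. Hence $G=(0:_G\pi^a)+\pi G$ for some $a$, and therefore $\pi^aG=\pi^{a+1}G$.

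If $P\neq\mm$ is a prime containing $\pi$, then $\bar H_P$ is $P$-torsion, so $\bar H_P=G_P$. Thus $Y=\pi^a\bar H$ satisfies the hypotheses of Lemma \ref{curves}. It follows that $\pi^a\bar H\subseteq\xi\bar H$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{mainthm}
Let $R$ be any regular local ring, of dimension $n$, and let $\aa\subseteq R$ be an ideal. Then
\[\cd(R,\aa)\leq\max\{\pd(R/\aa),\ n-3\}.\]
In particular, $\depth(R/\aa)\geq 3$ implies $\cd(R,\aa)\leq n-3$.
\end{thm}
\begin{proof}
If $R$ contains a field, this is Proposition \ref{char0}. So let $R$ have mixed characteristic $(0,p)$. Adjoining variables and taking a gonflement, we may assume that $\depth(R/\aa)\geq 3$ and that $R=S/(\xi)$ as above.

Since $\dim S=n+1$, we have $\pd_S(S/\bb)\leq n-2$. Hence $\cd(S,\bb)\leq n-2$ by Corollary \ref{four}. By \eqref{top}, $\cd(R,\aa)\leq n-2$ and $H^{n-2}_\aa(R)=H/\xi H$, where $H=H^{n-2}_\bb(S)$. This module is killed by a power of $p$, by Corollary \ref{bounded}. On the other hand, $n-2>\pd_R(R/\aa)$, so it is $p$-divisible by Corollary \ref{divisible}. Therefore it is zero.
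\end{proof}

Thus $\cd(R,\aa)=\height(\aa)$ whenever $R/\aa$ is Cohen--Macaulay of dimension at most $3$. The theorem also lowers by one the bound of \cite[Proposition 3.2]{Va} on the supports of local cohomology modules, and extends it to all regular local rings.

\begin{cor}
Let $R$ be a regular local ring of dimension $n$, and let $0\leq i<\depth(R/\aa)$. Then every prime $\pp$ in the support of $H^{n-i}_\aa(R)$ satisfies $\dim R/\pp\leq i-3$.
\end{cor}
\begin{proof}
We have $\pd(R_\pp/\aa R_\pp)\leq\pd(R/\aa)<n-i$. So Theorem \ref{mainthm}, applied to $R_\pp$, forces $n-i\leq\height(\pp)-3$.
\end{proof}

\begin{os}\label{open}
By Example \ref{exdet}, the number $3$ in Theorem \ref{mainthm} cannot be increased, and neither can the number $4$ in Corollary \ref{four}. The one case of $(*_t)$ that remains undecided is $t=4$ in mixed characteristic, for ramified rings not covered by Corollary \ref{four} and ideals not containing $p$. It would follow from Proposition \ref{char0} if Proposition \ref{ma} held for every regular local ring of mixed characteristic. By Corollary \ref{divisible}, this amounts to the absence of $p$-torsion in $H^{c+1}_\aa(R)$ for $c=\pd(R/\aa)$. We have not been able to prove this. Our argument uses, in Lemma \ref{split}, that normal domains are regular in codimension one, and for $t=4$ one would have to handle normal singularities in codimension two.
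\end{os}

\end{document}
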